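\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\Oh}{\mathcal{O}}
\newcommand{\LCE}{\mathrm{LCE}}
\newcommand{\lcp}{\mathrm{lcp}}
\newcommand{\ceil}[1]{\lceil #1 \rceil}
\newcommand{\floor}[1]{\lfloor #1 \rfloor}
\newcommand{\eps}{\varepsilon}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{fact}[theorem]{Fact}

\begin{document}

\title{Deterministic Sparse Suffix Sorting in Optimal Time and Space}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The sparse suffix tree stores $b$ chosen suffixes of a text of length $n$ in $\Oh(b)$ words.
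Gawrychowski and Kociumaka [SODA 2017] showed how to build it from a read-only text in $\Oh(n)$ time and $\Oh(b)$ working space with Monte Carlo randomization, and Birenzwige et al.\ [SODA 2020] matched this with a Las Vegas algorithm.
The fastest deterministic solution, by Kosolobov and Sivukhin [CPM 2024], takes $\Oh(n\log_b n)$ time and needs $b=\Omega(\log^2 n)$.
We give a deterministic algorithm that uses $\Oh(b)$ words and runs in $\Oh(n/\log_\sigma n+b)$ time for every $b$, where $\sigma=n^{\Oh(1)}$ is the alphabet size and the text is packed.
This is always $\Oh(n)$, and it is proportional to the number of words in the input and the output.
For small $b$, we fold the fragments between the chosen positions into a prefix code.
For large $b$, we select locally consistent positions by a variant of deterministic coin tossing that works on sliding windows and reaches any given scale in a constant number of rounds.

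The same tools give, for every $b$, a data structure of $\Oh(b)$ words that answers longest common extension queries in $\Oh(1+n/(b\log_\sigma n))$ time.
It is built deterministically in $\Oh(b)$ space and $\Oh(n)$ time, and the time drops to $\Oh(n/\log_\sigma n)$ if $b=n^{\Omega(1)}$.
\end{abstract}

\section{Introduction}\label{sec:intro}

The suffix tree and the suffix array are the standard tools for indexing a text of length $n$, and both can be built in linear time over polynomially bounded integer alphabets~\cite{Farach,KSB}.
They take $\Theta(n)$ words, however, which is often more than one can spare.
If only $b$ positions of the text are of interest, it is enough to keep the compacted trie of the $b$ suffixes starting there.
This is the \emph{sparse suffix tree} of K\"arkk\"ainen and Ukkonen~\cite{KU}.
It fits in $\Oh(b)$ words, and the challenge is to construct it within the same space when the text is read-only.

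For evenly spaced suffixes, linear time was achieved already in~\cite{KU}.
For arbitrary suffixes, Bille et al.~\cite{BFG} gave an $\Oh(n\log^2 b)$-time Monte Carlo algorithm, and I et al.~\cite{IKK} lowered the time to $\Oh(n\log b)$.
Gawrychowski and Kociumaka~\cite{GK} reached $\Oh(n)$ time with Monte Carlo randomization and $\Oh(n\sqrt{\log b})$ time with Las Vegas randomization.
Birenzwige et al.~\cite{BGP} then obtained a linear-time Las Vegas algorithm, as well as a deterministic one running in $\Oh(n\log\frac nb)$ time for $b=\Omega(\log n)$.
The best deterministic bound is due to Kosolobov and Sivukhin~\cite{KS}: $\Oh(n\log_b n)$ time for $b=\Omega(\log^2 n)$.
It is linear only if $b=n^{\Omega(1)}$.

Even $\Oh(n)$ time need not be optimal, since a text over an alphabet of size $\sigma$ can be packed into $\Oh(n/\log_\sigma n)$ words.
Kosolobov and Sivukhin left open whether an $\Oh(b)$-space construction can take advantage of this.
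If the text may be overwritten, Prezza~\cite{Prezza} achieves $\Oh(n/\log_\sigma n+b\log^2 n)$ expected time.

A closely related task is to answer \emph{longest common extension} (LCE) queries, which ask for the length of the longest common prefix of two suffixes.
With $\Oh(b)$ words, they can be answered in $\Oh(n/b)$ time~\cite{BGK}.
Such a structure can be built in $\Oh(b)$ space and linear time with randomization~\cite{GK,BGP}, and deterministically in $\Oh(n\log_b n)$ time if $b=\Omega(\log^2 n)$~\cite{KS}.
For packed texts, Kempa and Kociumaka~\cite{KK} obtained constant-time queries and an $\Oh(n/\log_\sigma n)$-time construction, using space proportional to the size of the text.

\paragraph{Our contribution.}
We construct the sparse suffix tree of any $b$ suffixes deterministically in $\Oh(n/\log_\sigma n+b)$ time and $\Oh(b)$ words, for all $1\le b\le n$ (Theorem~\ref{thm:main}).
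Both bounds are optimal for $b\ge 2$.
In particular, linear time needs no randomization, whatever the value of $b$.
We know of no earlier algorithm, even a randomized one, that attains the packed bound for all $b$.

We also give, for every $b$, an $\Oh(b)$-word LCE structure with query time $\Oh(1+n/(b\log_\sigma n))$ and a deterministic $\Oh(n)$-time, $\Oh(b)$-space construction (Theorem~\ref{thm:lce}).
For $b=n^{\Omega(1)}$, the construction takes $\Oh(n/\log_\sigma n)$ time.
We do not know whether this last speed-up extends to LCE structures with smaller $b$.

\paragraph{Model.}
We use the word RAM with $\Theta(\log n)$-bit words and the usual arithmetic and bitwise operations.
The letters belong to $[0..\sigma)$, where $2\le\sigma\le n^{\Oh(1)}$.
The text is given in read-only memory as the concatenation of their $\ceil{\log\sigma}$-bit representations.
A text with one letter per word is a special case.
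Space is measured in words, and all lookup tables count towards both time and space.

\paragraph{Previous and our techniques.}
The deterministic algorithms of~\cite{BGP,KS} select $\Oh(b)$ positions in a locally consistent way, sort the suffixes starting there, and derive the order of the given suffixes.
The selection uses the coin tossing of Cole and Vishkin~\cite{CV} and doubles the scale in each phase.
With $\Oh(b)$ words, about $\log b$ phases can be handled in linear time, which leads to the factor $\log_b n$.

For $b\le n^{1/7}$, we use no local consistency at all (Section~\ref{sec:small}).
We cut the text at the chosen positions.
Whenever one piece is a prefix of another, we cut the longer one further, until the pieces form a prefix code.
This process is familiar from the defect theorem~\cite{BPPR} and from Stallings foldings~\cite{Stallings}.
It never increases the number of distinct pieces, and each matched letter shortens their trie, so it is cheap in both space and time.
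By letting the pieces overlap in long aperiodic strings, we ensure that the text ends up cut at only $\Oh(b\sqrt n)$ places.
Two suffixes can then be compared piece by piece.

For larger $b$, we follow the outline of~\cite{BGP,KK,KS}, and our anchor sets are a loose variant of their partitioning and synchronizing sets.
Synchronizing sets of packed texts can be built in optimal time~\cite{KK,EK}, but those constructions are not designed for $\Oh(b)$ working space.
Our new tool (Section~\ref{sec:anchors}) applies coin tossing to sliding-window minima~\cite{SWA,RHH} instead of neighboring letters or phrases.
Three rounds, all at the target scale, leave $\Oh(\log\log n)$ positions per window.
As in~\cite{KS}, truncated coin tossing is followed by a step that depends on the text.
Ours takes minima under a well-chosen permutation, in the spirit of~\cite{KK}.
Section~\ref{sec:large} implements this on a packed text, and Section~\ref{sec:lce} combines both methods to answer LCE queries.

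\section{Preliminaries}\label{sec:prelim}

Positions are numbered from $0$.
We write $[i..j]$ and $[i..j)$ for closed and half-open integer intervals, and $T[i..j]$ and $T[i..j)$ for the corresponding fragments of $T$.
The length of the longest common prefix of $U$ and $V$ is $\lcp(U,V)$.
For a text $T$ of length $n$, we put $T[i..]=T[i..n)$ and $\LCE(i,j)=\lcp(T[i..],T[j..])$.
We assume that $n$ exceeds a suitable constant.

\paragraph{Padding.}
Let $S$ be the input and $N$ its length.
Our algorithms simulate access to $T=S\,0^N1$, of length $n=2N+1$, with $T[i]=0$ for $i\notin[0..n)$.
All input positions are then below $n/2$.
An LCE value of $S$ is the minimum of $\LCE(i,j)$, $N-i$, and $N-j$.
The suffixes of $S$ consisting only of zeros precede all other suffixes and are ordered by length.
Any two of the remaining suffixes differ within $N$ letters once zeros are appended, so they compare in $S$ as they do in $T$.
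Thus it suffices to solve both problems for positions of $T$ below $n/2$.

Before padding, we may also replace $S$ with its binary representation.
This preserves the order of the suffixes, and LCE values are recovered by division.
We call it the \emph{bit view}, as opposed to the \emph{letter view}.
In either view, $\kappa$ denotes the number of bits per letter of $T$, and $\alpha=\ceil{(\log n)/\kappa}$.
In both, $n/\alpha=\Theta(N/\log_\sigma N)$.
The first mismatch of two words can be located in constant time~\cite{FW}, so two fragments with a common prefix of length $\ell$ can be compared in $\Oh(1+\ell/\alpha)$ time.
We call this \emph{scanning}.

\paragraph{Ranking strings.}
To \emph{rank} a family of strings is to sort it, assign equal ranks to equal strings, and compute the $\lcp$ of every two adjacent strings.
After further linear-time processing, range minimum queries~\cite{BF} give the $\lcp$ of any two members in constant time.
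The compacted trie of a ranked family is built in linear time, so our goal is to rank the given suffixes.

\begin{fact}\label{fct:sort}
Let $\delta>0$ be a constant.
A family of $m\le n^{\Oh(1)}$ fragments of $T$, or tuples of integers, spanning $W$ words in total can be ranked in $\Oh(m+W+n^\delta)$ time and $\Oh(m)$ space.
\end{fact}
\begin{proof}
Treat the strings as sequences of one-word symbols and run ternary quicksort~\cite{BS} with median pivots.
In each partitioning step, a string either moves to a group at most half as large or advances by one symbol.
This takes $\Oh(m\log m+W)$ time, which is enough if $m\le n^{\delta/2}$.

Otherwise, we use quicksort only for the strings of at least $\log n$ words, at cost $\Oh(W)$.
The others are radix sorted with $\Theta(\log n)$-bit digits and at most $n^{\delta/2}$ buckets, each string joining at its last digit.
There are $\Oh(\log n)$ passes, so this takes $\Oh(m+W+n^{\delta/2}\log n)$ time.
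We merge the two lists by scanning and charge each comparison to the string that is output.
Adjacent strings are compared by scanning too.
\end{proof}

\paragraph{Periodicity.}
A position $x$ is \emph{$t$-periodic} if $T[x..x+4t)$ has a period at most $t$, and \emph{$t$-aperiodic} otherwise.
If $4t\le n/2$, then $n-4t$ is $t$-aperiodic, because its fragment is $0^{4t-1}1$.
For $x\le n-4t$, we may therefore define $\nu_t(x)$ as the first $t$-aperiodic position that is at least $x$.

\begin{fact}\label{fct:per}
Let $x$ be $t$-periodic and let $p$ be the shortest period of $T[x..x+4t)$.
\begin{enumerate}[(a)]
\item Every subfragment of $T[x..x+4t)$ of length at least $2t$ has shortest period $p$.
\item The position $x+1$ is $t$-periodic if and only if $T[x+4t]=T[x+4t-p]$, and then its fragment also has shortest period $p$.
\end{enumerate}
Consequently, if all positions in $[x..y]$ are $t$-periodic, then $T[x..y+4t)$ has period $p$.
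\end{fact}
\begin{proof}
By the periodicity lemma~\cite{FineWilf}, the shortest period $q$ of the subfragment divides $p$.
The subfragment has at least $p$ letters, so $q$ is a period of the whole fragment, and $q=p$.
For (b), apply (a) to the common part of the fragments at $x$ and $x+1$.
\end{proof}

We compute periods with a standard procedure for finding the least rotation (cf.~\cite{Shiloach}).

\begin{lemma}\label{lem:period}
Given a fragment $X$ of length $3t$, we can find its shortest period, or report that it exceeds $t$, in $\Oh(t)$ time and $\Oh(1)$ space.
In the bit view, for any $\beta\le\min(t,\log n)$, the time is $\Oh(t/\beta)$ given a table that takes $8^\beta\beta^{\Oh(1)}$ time and space to build.
\end{lemma}
\begin{proof}
Start with $i=0$ and $j=1$.
While $j<2t$, compute $\ell=\min(t,\lcp(X[i..],X[j..]))$ and stop if $\ell=t$.
Otherwise, if $X[i+\ell]<X[j+\ell]$, set $j\gets j+\ell+1$.
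If not, set $i\gets\max(j,i+\ell+1)$ and then $j\gets i+1$.
Each such step increases $i+j$ by more than $\ell$, so the time is $\Oh(t)$.
At the end, we return $j-i$ if it is at most $t$ and a scan confirms that it is a period.

Suppose that the shortest period is $p\le t$, and extend $X$ periodically to an infinite string.
Its smallest suffix starts at some $m<p$ and also at $m+p$.
The steps maintain the invariant that no position in $[0..j)\setminus\{i\}$ starts the smallest suffix.
Hence $j\le m+p<2p$ throughout, and we stop with $\ell=t\ge p$.
As $X[0..p)$ is primitive, $p$ divides $j-i$, so $j-i=p$.

In the bit view, a step with $\ell\ge\beta$ costs $\Oh(\ell/\beta)$ by scanning.
The other steps are batched.
The $\beta$ bits at $i$, the $2\beta$ bits at $j$, and $\min(j-i,\beta)$ determine all steps until $j$ has advanced by at least $\beta$ or a step with $\ell\ge\beta$ is due.
We tabulate their joint effect.
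\end{proof}

Let $c(t)$ be the time of one call to Lemma~\ref{lem:period}.

\begin{corollary}\label{cor:nu}
For a sorted list of $m$ positions $x\in[0..n-4t]$, we can compute all values $\nu_t(x)$, and the shortest periods at the $t$-periodic positions $x$, in $\Oh(n/\alpha+m\cdot c(t))$ time and $\Oh(m)$ space.
\end{corollary}
\begin{proof}
If $x$ does not exceed the previous answer, we reuse that answer.
Otherwise, we apply Lemma~\ref{lem:period} to $T[x..x+3t)$ and scan until the period breaks.
By Fact~\ref{fct:per}, this determines $\nu_t(x)$.
The scan costs $\Oh(1+(t+\nu_t(x)-x)/\alpha)$, and the intervals $[x..\nu_t(x)]$ treated this way are disjoint.
\end{proof}

\section{Deterministic Algorithm}\label{sec:det}

Let $B\subseteq[0..n/2)$ be the set of $b$ given positions, sorted using Fact~\ref{fct:sort}.
Section~\ref{sec:skip} moves them past periodic regions.
Section~\ref{sec:small} solves the problem for small $b$, and Sections~\ref{sec:anchors} and~\ref{sec:large} solve it for large $b$.
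The two cases are put together in Section~\ref{sec:sum}.

\subsection{Skipping Periodic Fragments}\label{sec:skip}

Fix $t\ge1$ and an offset $g\ge0$ with $g+4t\le n/2$.
For $i\in[0..n/2)$, define
\[ y_i=\nu_t(i+g)-g \qquad\text{and}\qquad d_i=y_i-i. \]
If $d_i>0$, then the period $p$ at position $i+g$ is broken by the letter at position $y_i+g+4t-1$.
We set $e_i=d_i$ if this letter is smaller than the one $p$ positions earlier, and $e_i=2n-d_i$ if it is larger.
If $d_i=0$, we set $e_i=0$.
The following argument is standard; see~\cite{BGP,KK,KS}.

\begin{lemma}\label{lem:skip}
Suppose that $\LCE(i,j)\ge g+4t$.
If $d_i=d_j$, then $\LCE(i,j)=d_i+\LCE(y_i,y_j)$.
Otherwise, $\LCE(i,j)=\min(d_i,d_j)+g+4t-1$.
Moreover, $T[i..]$ and $T[j..]$ compare as the pairs $(e_i,T[y_i..])$ and $(e_j,T[y_j..])$.
\end{lemma}
\begin{proof}
The positions $i+g$ and $j+g$ have the same fragment of length $4t$.
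If they are aperiodic, then $d_i=d_j=0$ and the claims are trivial.
Otherwise, extend $T[i..i+g+4t)$ to an infinite string $U$ by continuing the period of its last $4t$ letters.
By Fact~\ref{fct:per}, the suffix $T[i..]$ first differs from $U$ at offset $d_i+g+4t-1$, and likewise for $j$.
This gives both formulas.
Among suffixes smaller than $U$, an earlier deviation means a smaller suffix, and among those larger than $U$, it means a larger one.
The numbers $e_i$ encode exactly this order.
Finally, $e_i=e_j$ implies $d_i=d_j$.
\end{proof}

\begin{corollary}\label{cor:skip}
Ranking the suffixes $T[i..]$ for $i\in B$ reduces to ranking the suffixes $T[y_i..]$ for $i\in B$.
The reduction takes $\Oh(n/\alpha+b\cdot(c(t)+g/\alpha))$ time and $\Oh(b)$ space.
\end{corollary}
\begin{proof}
Compute $y_i$ and $e_i$ with Corollary~\ref{cor:nu}.
Using Fact~\ref{fct:sort}, rank the fragments $T[i..i+g+4t)$, and then sort the triples formed by this rank, $e_i$, and the rank of $T[y_i..]$.
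Lemma~\ref{lem:skip} gives the $\lcp$ values.
\end{proof}

\subsection{Small $b$}\label{sec:small}

Here we set $t=\floor{\sqrt n}$, $g=0$, and $s=4t$.
Let $Y$ consist of the positions $y_i$ for $i\in B$ and of $z=n-s$, which is its largest element.
All of them are $t$-aperiodic.
The strings $T[y..y+s)$ for $y\in Y$ are called \emph{marks}.
There are at most $b+1$ marks, and we give them names in $\Oh(bs)$ time by Fact~\ref{fct:sort}.
A mark has no period at most $t$, so its occurrences are more than $t$ positions apart.

\begin{observation}\label{obs:marks}
The marks have $\Oh(b\sqrt n)$ occurrences in $T$ altogether.
\end{observation}

A \emph{cut set} is a set of positions $x_0<\dots<x_f=z$ that contains $Y$ and has a mark occurring at each of its elements.
Its \emph{pieces} are the strings $T[x_l..x_{l+1}+s)$ for $0\le l<f$.
Each piece is longer than $s$, and it begins and ends with a mark.

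We never store a cut set, only the family $\C$ of its distinct pieces.
For each mark $M$, we keep the compacted trie of the strings $V[s..]$, over all $V\in\C$ that begin with $M$.
Edge labels are pointers to $T$, children are sorted, and each terminal node stores the name of the mark that ends its piece.

\begin{lemma}\label{lem:fold}
In $\Oh(n/\alpha+b^2\sqrt n)$ time and $\Oh(b)$ space, we can compute the tries for a cut set with at most $b$ distinct pieces, none of which is a proper prefix of another.
\end{lemma}
\begin{proof}
We start with the cut set $Y$, so that $|\C|\le b$.
While some $U\in\C$ is a proper prefix of another piece, we \emph{fold} along $U$.
That is, we replace every $V\in\C$ having $U$ as a proper prefix with $V'=V[|U|-s..]$.
The result is again the family of pieces of a cut set.
Indeed, for each $l$ such that the piece at $x_l$ is one of these strings $V$, add the position $x_l+|U|-s$.
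The final mark of $U$ occurs there, and the piece $V$ splits into $U$ and $V'$.
A fold does not increase $|\C|$, and it enlarges the cut set.
By Observation~\ref{obs:marks}, there are $\Oh(b\sqrt n)$ folds.

In the tries, a suitable $U$ is a terminal node $u$ that is not a leaf, and we find one in $\Oh(b)$ time.
The subtree below $u$ spells precisely the strings $V[|U|..]=V'[s..]$.
So we detach this subtree, leaving $u$ as a terminal leaf, and merge it into the trie of the mark that ends $U$.
The final mark of $V'$ is that of $V$, so the names at the terminals stay correct.

We merge two compacted tries by traversing them together.
Whenever two edges begin with the same letter, we scan their labels up to the first mismatch or the end of the shorter label, and we identify the common parts.
Each scan produces an edge of the result, so there are $\Oh(b)$ scans and $\Oh(b)$ other operations.
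Thus a merge takes $\Oh(b+\Delta/\alpha)$ time, where $\Delta$ is the amount by which it decreases the total length of all edge labels.
The initial tries are built by at most $b$ merges from single edges of total length at most $n$.
The total length never grows, so the values $\Delta$ sum to at most $n$.
\end{proof}

\begin{lemma}\label{lem:walk}
Given the tries of Lemma~\ref{lem:fold}, we can compute $\LCE(y,y')$ for distinct $y,y'\in Y$ in $\Oh(b^2\sqrt n)$ time.
\end{lemma}
\begin{proof}
If the marks at $y$ and $y'$ differ, we scan them.
Otherwise, we maintain an offset $d$, initially $0$, such that $y+d$ and $y'+d$ belong to the cut set and $\LCE(y,y')\ge d+s$.
We also maintain the name of the mark $M$ occurring at both positions.
If one of them is $z$, the answer is $d+s$.

Otherwise, we identify the piece at $y+d$ as follows.
It corresponds to a leaf of the trie of $M$, and the string spelled by this leaf is a prefix of $T[y+d+s..]$.
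We therefore reach it in $\Oh(b)$ time by descending from the root and reading one letter of $T$ at each explicit node.
We do the same for $y'+d$.
If the leaves differ, the answer is $d+s$ plus the string depth of their lowest common ancestor.
If they coincide, we add the string depth of the leaf to $d$, read the next mark from the leaf, and repeat.
By Observation~\ref{obs:marks}, there are $\Oh(b\sqrt n)$ iterations.
\end{proof}

\begin{theorem}\label{thm:small}
For $b\le n^{1/7}$, the suffixes starting in $B$ can be ranked deterministically in $\Oh(n/\alpha)$ time and $\Oh(b)$ space.
\end{theorem}
\begin{proof}
Apply Lemma~\ref{lem:fold}, and rank the suffixes starting in $Y$ by merge sort, with $\Oh(b\log b)$ calls to Lemma~\ref{lem:walk}.
Then apply Corollary~\ref{cor:skip} with $c(t)=\Oh(\sqrt n)$.
Apart from $\Oh(n/\alpha)$, the time is $\Oh(b^3\sqrt n\log n)=\Oh(n^{13/14}\log n)=o(n/\alpha)$.
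\end{proof}

\subsection{Anchor Sets}\label{sec:anchors}

A set $A\subseteq\Z$ is a \emph{$t$-anchor set} if it satisfies two conditions:
\begin{enumerate}[({A}1)]
\item if $T[p..p+32t)=T[q..q+32t)$, then $p\in A$ if and only if $q\in A$;
\item every $t$-aperiodic position is within distance $32t$ of $A$.
\end{enumerate}
We obtain small anchor sets by thinning out larger sets.
A set of positions, possibly with labels, is \emph{$r$-local} if the string $T[p-r..p+r]$ determines whether $p$ belongs to it and what its label is.
A \emph{$\tau$-candidate set} is a $\tau$-local set that intersects $[x-\tau..x+5\tau]$ for every $\tau$-aperiodic position $x$.
For example, $\Z$ is one.

\begin{observation}\label{obs:cand}
If $\tau\ge32t$, then every $t$-anchor set is a $\tau$-candidate set.
\end{observation}
\begin{proof}
Locality follows from (A1).
If $x$ is $\tau$-aperiodic, then some position in $[x..x+4\tau-4t]$ is $t$-aperiodic by Fact~\ref{fct:per}, and (A2) applies to it.
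\end{proof}

For the rest of this subsection, fix a multiple $\tau\le n$ of $8$ and a $\tau$-candidate set $P$.
A \emph{window} is an interval of $\tau+1$ positions.
We thin out $P$ in three steps.

\subsubsection{Removing repetitions}

The \emph{key} of $p\in P$ is $T[p..p+5\tau)$.
Let $P_0$ consist of those $p\in P$ for which no element of $P\cap[p-\tau..p)$ has the same key.

\begin{lemma}\label{lem:p0}
The set $P_0$, labeled with keys, is $5\tau$-local and is contained in $[-5\tau..n+2\tau]$.
Its keys are distinct within every window, and every $\tau$-aperiodic position is within distance $5\tau$ of $P_0$.
\end{lemma}
\begin{proof}
Locality and distinctness follow from the definition.
If $p\in P$ lies outside the stated range, then $T[p-2\tau..p+5\tau)$ consists of zeros.
Then $p-1$ is in $P$ and has the same key, so $p\notin P_0$.

Let $x$ be $\tau$-aperiodic and let $p$ be the leftmost element of $P\cap[x-\tau..x+5\tau]$.
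Suppose that some $q\in P\cap[p-\tau..p)$ has the same key.
Then $q<x-\tau$, so $p\in[x-\tau..x)$ and the key contains $T[x..x+4\tau)$.
But the key has period $p-q\le\tau$, a contradiction.
Hence $p\in P_0$.
\end{proof}

\subsubsection{Coin tossing on windows}

Consider a set of points with $m$-bit labels $\lambda$.
We call the labeling \emph{good} if, in every window containing a point, the smallest label is attained exactly once.
The keys, read as bit strings, form a good labeling of $P_0$.

Given a good labeling, let $R$ be the set of points $p$ having the smallest label in $[p..p+\tau]$, and let $L$ be the set of points $p$ having the smallest label in $[p-\tau..p]$.
Within a window, the labels strictly increase along $R$ and strictly decrease along $L$.
For $p\in R$, let $p'$ be the next point of $R$.
Put $\mu(p)=\lcp(\lambda(p),\lambda(p'))$, measured in bits, if $p'$ exists and $p'\le p+\tau$, and $\mu(p)=m$ otherwise.
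For $p\in L$, define $\mu'(p)$ symmetrically, using the previous point of $L$.
One \emph{round} keeps the points of $R\cup L$.
It gives the label $(0,\mu(p))$ to $p\in R$ and the label $(1,\mu'(p))$ to $p\in L\setminus R$.

\begin{lemma}\label{lem:round}
A round turns an $r$-local set with a good $m$-bit labeling into an $(r+2\tau)$-local subset with a good labeling of $1+\ceil{\log(m+1)}$ bits.
Every old point is within distance $\tau$ of a new one.
\end{lemma}
\begin{proof}
Membership in $R$ or $L$ depends on the old points within distance $\tau$, and the new label depends on those within distance $2\tau$.
For an old point $p$, let $q$ have the smallest label in $[p-\tau..p+\tau]$.
Then $q\in R$ if $q\le p$, and $q\in L$ otherwise.

It remains to prove that the new labeling is good.
Take a window that meets $R$, in points $p_1<\dots<p_k$.
The smallest new label is found among these points.
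Suppose that the minimum $\ell$ of $\mu$ is attained at $p_a$ and at $p_c$, where $a<c$, and nowhere in between.
Since $\lambda(p_a)<\lambda(p_{a+1})$, we have $\ell<m$, and bit number $\ell$ of $\lambda(p_{a+1})$, counting from $0$, equals $1$.
For $a<e<c$ we have $\mu(p_e)>\ell$, so this bit is still $1$ in $\lambda(p_c)$.
On the other hand, $\mu(p_c)=\ell<m$ means that $\lambda(p_c)$ first differs from a larger label at this bit, so the bit is $0$.
This is a contradiction.
In a window that avoids $R$, all points of $L$ are labeled using $\mu'$, and the symmetric argument applies.
\end{proof}

We apply three rounds to $P_0$ and call the result $P_3$.
The label length starts at $5\tau\kappa=\Oh(n\log n)$.
It drops to $\Oh(\log n)$, then to $\log\log n+\Oh(1)$, and then to $\log\log\log n+\Oh(1)$.
Next, we compute $R$ and $L$ for $P_3$ and put $P_4=R\cup L$.
The \emph{color} of $p\in P_4$ is its label in $P_3$ together with one bit telling whether $p\in R$.
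Labels are strictly monotone along $R$ and along $L$ within a window, so we get the following.

\begin{corollary}\label{cor:colors}
The colored set $P_4$ is $12\tau$-local and uses $K=\Oh(\log\log n)$ colors, which are distinct within every window.
Every $\tau$-aperiodic position is within distance $9\tau$ of $P_4$.
\end{corollary}

\subsubsection{Choosing a permutation}

The last step removes the factor $K$ from the size.
We take minima under a permutation.
Since $P_4$ may be unevenly spread, we first weight its points.

Let $h=\tau/8$.
For $p\in P_4$, let $\gamma(p)$ be the distance to the next point of $P_4$, capped at $h$; for the last point, $\gamma(p)=h$.
The point $p$ owns the \emph{tokens} $(\text{color of }p,\,j)$ for $1\le j\le\ceil{K\gamma(p)/h}$.
There are $K^2$ possible tokens, and two points in one window share none.
Given an ordering $\pi$ of all tokens, let $f(p)$ be the point of $P_4\cap[p-2h..p+2h]$ that owns the earliest token.
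Define
\[ Q=\{f(p):p\in P_4\}\qquad\text{and}\qquad A=\{q-13\tau:q\in Q\}. \]

A \emph{cell} is an interval $[jh..(j+1)h)$ with $j\in\Z$.
Consider a cell that meets $P_4$, and let $p_0$ be its leftmost point.
Its \emph{inner} tokens are those owned by points in $[p_0..p_0+h)$.
Its \emph{outer} tokens are those owned by points in $[(j-2)h..(j+3)h)$; they include the inner ones.
This pair of sets is the \emph{type} of the cell.
The \emph{cost} of the cell is the number of outer tokens that come no later in $\pi$ than the earliest inner token.
It depends only on the type and on $\pi$.
We fix an ordering $\pi$ that minimizes the total cost.

\begin{lemma}\label{lem:thin}
The set $A$ is a $\tau$-anchor set of size $\Oh(n/\tau)$, with at most $K$ elements in any window.
\end{lemma}
\begin{proof}
Whether $q\in Q$ depends only on the colored points within distance $5h\le\tau$ of $q$.
So $Q$ is $13\tau$-local, and $T[a..a+26\tau]$ determines whether $a\in A$.
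Every $\tau$-aperiodic position is within distance $10\tau$ of $Q$, and thus within $23\tau$ of $A$.
This proves (A1) and (A2).
The bound per window holds because $Q\subseteq P_4$.

For a point $p$ in a cell as above, we have $[p_0..p_0+h)\subseteq[p-2h..p+2h]\subseteq[(j-2)h..(j+3)h)$.
Hence $f(p)$ owns a token counted in the cost of the cell, and $|Q|$ is at most the total cost.
The values $\gamma$ sum to at least $h$ over the points in $[p_0..p_0+h)$, so there are at least $K$ inner tokens.
They sum to at most $6h$ over the at most $K$ points in $[(j-2)h..(j+3)h)$, so there are at most $7K$ outer tokens.
Under a uniformly random ordering, the expected cost of the cell is therefore at most $1+6K/(K+1)<7$.
By Lemma~\ref{lem:p0}, only $\Oh(n/\tau)$ cells meet $P_4$, so the minimum total cost is $\Oh(n/\tau)$.
\end{proof}

We now describe what is needed to compute $A$.
A \emph{pass over $P$} visits, from left to right, disjoint intervals $I$ that are unions of cells and together cover $[-5\tau..n+2\tau]$.
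For each $I$, it supplies the sorted list of elements of $P$ within distance $14\tau$ of $I$, with their keys ranked.

\begin{lemma}\label{lem:pass}
We can find $\pi$ using one pass over $P$, plus $n^{o(1)}$ time and $\Oh(\min(n/\tau,4^{K^2}))$ space.
Given $\pi$, one pass lists $A$ from left to right.
In both cases, an interval for which $m$ elements are supplied is processed in $\Oh(m+1)$ time and space.
\end{lemma}
\begin{proof}
The supplied elements determine $Q\cap I$ and the types of the cells in $I$.
We find $P_0$ using an array that stores the last occurrence of each key rank.
Keys can be compared, and their common prefixes measured in bits, in constant time.
All later labels fit in a constant number of words.
So each round amounts to sliding-window minima, which take linear time with a double-ended queue.

Since $K^2\log K=o(\log n)$, one word suffices for a type, for the ordering $\pi$, or for the table that gives the earliest token of a point from its color and its number of tokens.
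Each point contributes to $\Oh(1)$ types, and $f$ is another sliding-window minimum.
To find $\pi$, we store the types of all cells if there are fewer than $4^{K^2}$ cells, and a counter for each type otherwise.
Then we try all orderings.
Both $4^{K^2}$ and $(K^2)!$ are $n^{o(1)}$.
\end{proof}

\subsection{Large $b$}\label{sec:large}

Suffixes starting at anchors can be sorted through a shorter string, as in~\cite{BGP,KK}.

\begin{lemma}\label{lem:phrases}
Let $a_1<\dots<a_m$ be all elements of a $t$-anchor set in $[u..v-32t]$.
For any constant $\delta>0$, the fragments $T[a_k..v)$ can be ranked in $\Oh((v-u+mt)/\alpha+m+n^\delta)$ time and $\Oh(m)$ space.
\end{lemma}
\begin{proof}
Define phrases $\Phi_k=T[a_k..a_{k+1}+32t)$ for $k<m$, and $\Phi_m=T[a_m..v)$.
Suppose that $k<m$ and $\Phi_k$ is a prefix of $\Phi_l$.
By (A1), the position $a_l+a_{k+1}-a_k\le v-32t$ is an anchor.
Hence $l<m$ and $|\Phi_l|\le|\Phi_k|$, so $\Phi_l=\Phi_k$.
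Thus $\Phi_m$ differs from all other phrases, and it is the only phrase that can be a proper prefix of another.

For $k\ne l$, let $j\ge0$ be the smallest index with $\Phi_{k+j}\ne\Phi_{l+j}$.
Either these two phrases have a mismatch, or the shorter one ends at $v$.
In both cases, $T[a_k..v)$ and $T[a_l..v)$ compare as these phrases do, and their $\lcp$ is $a_{k+j}-a_k+\lcp(\Phi_{k+j},\Phi_{l+j})$.
So we rank the phrases by Fact~\ref{fct:sort}, and we compute the suffix array and the LCP array of the string of their ranks in $\Oh(m)$ time~\cite{KSB}.
\end{proof}

Ranked suffixes at one scale provide the keys for a much larger scale.
With polynomial space, a constant number of scales is enough.

\begin{lemma}\label{lem:build}
Let $0<\eps\le\frac12$ be a constant and let $b\ge n^\eps$.
In the bit view, for some $\tau=\Theta(n/b+\log n)$, we can compute a $\tau$-anchor set with the properties of Lemma~\ref{lem:thin} in $\Oh(n/\log n)$ time and $\Oh(b)$ space.
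\end{lemma}
\begin{proof}
Let $t_0$ be the largest power of two with $64t_0\le\eps\log n$.
Let $\rho$ be the largest power of two with $\rho\le n^{\eps/2}$, and let $\tau^*$ be the smallest power of two with $\tau^*\ge n/b$.
While $t_j<\tau^*$, set $t_{j+1}=\min(\rho t_j,\max(32t_j,\tau^*))$.
The sequence ends after $k=\Oh(1/\eps)$ steps with $\tau=t_k=\Theta(n/b+\log n)$.
Let $A_0$ be the $t_0$-anchor set obtained by thinning $\Z$.
Let $A_{j+1}$ be the $t_{j+1}$-anchor set obtained by thinning $A_j$, which Observation~\ref{obs:cand} allows.
We store only the last set.
For each of the others, we give a procedure that lists it from left to right in $\Oh(n/\log n)$ time and $\Oh(n^\eps)$ space.

For $A_0$, we use tables.
The type of a cell starting at $x$ is a function of the $28t_0$ bits $T[x-14t_0..x+14t_0)$.
Once the ordering is fixed, so is the part of $Q$ in this cell.
We tabulate these functions in $\Oh(n^{\eps/2})$ time and space by following the definitions.
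One sweep over the $\Oh(n/\log n)$ cells counts the types, which gives the ordering.
Each further sweep lists $A_0$.

For $A_{j+1}$, write $t=t_j$.
We implement a pass over $A_j$ with intervals of length $\rho t\ge t_{j+1}$.
We run the procedure for $A_j$ and keep in a buffer the anchors within distance $19t_{j+1}$ of the current interval.
There are $m=\Oh(K\rho)=\Oh(n^\eps)$ of them.
The required keys all lie in the fragment $T[u..v)$ obtained by extending the interval by $19t_{j+1}$ on each side.
We apply Lemma~\ref{lem:phrases} to this fragment with $\delta=\eps/4$.
The keys are equally long prefixes of the ranked fragments, so their ranks follow in $\Oh(m)$ time.
As $t=\Omega(\alpha)$ and $n^\delta\le\rho$, one interval costs $\Oh((\rho+m)t/\alpha)$ time.
There are $\Oh(n/(\rho t))$ intervals, and each of the $\Oh(n/t)$ anchors is buffered for $\Oh(1)$ of them.
So the pass takes $\Oh(n/\alpha)$ time on top of the procedure for $A_j$.
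By Lemma~\ref{lem:pass}, one pass fixes the ordering and each further pass lists $A_{j+1}$.

Since $k$ is a constant, the total time is $\Oh(n/\log n)$.
The final set has $\Oh(n/\tau)=\Oh(b)$ elements.
\end{proof}

For a $\tau$-anchor set $A$, we use the notation of Section~\ref{sec:skip} with $t=\tau$ and $g=32\tau$.
Let $a(y)$ be the first anchor that is at least $y$.

\begin{lemma}\label{lem:sync}
Let $y,y'\in[0..n)$.
If $y+g$ is $\tau$-aperiodic and $\LCE(y,y')\ge3g$, then $a(y)-y=a(y')-y'\le2g$, and both anchors lie in $[0..n-g]$.
\end{lemma}
\begin{proof}
By (A2), there is an anchor in $[y..y+2g]$.
By (A1), the anchors in this interval are determined by $T[y..y+3g)=T[y'..y'+3g)$.
The last claim holds because $y+3g\le n$ and $y'+3g\le n$.
\end{proof}

\begin{theorem}\label{thm:large}
For $b=n^{\Omega(1)}$, in the bit view, the suffixes starting in $B$ can be ranked deterministically in $\Oh(n/\log n+b)$ time and $\Oh(b)$ space.
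\end{theorem}
\begin{proof}
Compute $A$ by Lemma~\ref{lem:build}, and rank the suffixes starting in $A\cap[0..n-g]$ by Lemma~\ref{lem:phrases}.
Build the table of Lemma~\ref{lem:period} for $\beta=t_0$, so that $c(\tau)=\Oh(\tau/\log n)$.
By Corollary~\ref{cor:skip}, it remains to rank the suffixes at the distinct positions $y=y_i$.
We find all $a(y)$ by merging two sorted lists.
Then we rank the fragments $T[y..\min(n,y+3g))$ by Fact~\ref{fct:sort}.
If two of them are equal, they have the full length $3g$.
By Lemma~\ref{lem:sync}, the order and the $\lcp$ of the two suffixes then follow from those of the suffixes at their anchors.
One more application of Fact~\ref{fct:sort}, to pairs of ranks, completes the sorting.
The total time is $\Oh(n/\log n+b\tau/\log n)=\Oh(n/\log n+b)$.
\end{proof}

\subsection{Summary}\label{sec:sum}

\begin{theorem}\label{thm:main}
Given a read-only packed text of length $n$ over an alphabet of size $\sigma=n^{\Oh(1)}$ and any $b$ of its suffixes, $1\le b\le n$, their sparse suffix tree can be constructed deterministically in $\Oh(n/\log_\sigma n+b)$ time using $\Oh(b)$ words of space.
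\end{theorem}
\begin{proof}
Pass to the bit view and pad the text.
Rank the suffixes by Theorem~\ref{thm:small} or Theorem~\ref{thm:large}, whichever applies, and translate the result back as explained in Section~\ref{sec:prelim}.
The tree is then built in $\Oh(b)$ time.
\end{proof}

The output has size $\Theta(b)$.
Moreover, for $b\ge2$, an algorithm may have to read every word of the text: changing any letter of $0^n$ changes the $\lcp$ of its two longest suffixes.
So neither bound can be improved.

The Las Vegas algorithm of~\cite{GK} rests on checking $b$ equalities between fragments in $\Oh(n\sqrt{\log b})$ time.
Ranking the suffixes at which these fragments start solves that problem too.

\begin{corollary}
Any $b$ substring equations on a text of length $n$ can be verified deterministically in $\Oh(n/\log_\sigma n+b)$ time and $\Oh(b)$ space.
\end{corollary}

\section{LCE Queries}\label{sec:lce}

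An LCE structure must handle positions that are not known in advance, so it needs an anchor set even when $b$ is small.
Section~\ref{sec:query} shows that an anchor set suffices.
Section~\ref{sec:cand} builds one for small $b$, using Theorem~\ref{thm:main} to rank the keys.

\subsection{Answering Queries}\label{sec:query}

\begin{lemma}\label{lem:query}
Let $\alpha/\tau=\Oh(1)$ and $\tau\le n/100$, and let $A$ be a $\tau$-anchor set with the properties of Lemma~\ref{lem:thin}.
In $\Oh(n/\alpha+c(\tau)\,n/\tau)$ time and $\Oh(n/\tau)$ space, we can build a structure that computes $\LCE(i,j)$ for distinct $i,j\in[0..n/2)$ in $\Oh(1+\tau/\alpha)$ time.
\end{lemma}
\begin{proof}
Let $g=32\tau$.
We rank the suffixes starting in $A\cap[0..n-g]$ by Lemma~\ref{lem:phrases}.
We cut $[0..n)$ into blocks of length $\tau$ and put the at most $K$ anchors of each block in a fusion node.
Such a node has linear size and supports insertion and successor search in constant time~\cite{PT}.
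For each multiple $x'\le n-4\tau$ of $\tau$, we store $\nu_\tau(x')$, obtained from Corollary~\ref{cor:nu}.
We also store the shortest period of $T[x'..x'+3\tau)$ if it is at most $\tau$.

These data give $\nu_\tau(x)$ for any $x\in[0..n-5\tau]$ in $\Oh(1+\tau/\alpha)$ time.
Let $x'\ge x$ be the nearest multiple of $\tau$.
By Fact~\ref{fct:per}(a), the position $x$ is $\tau$-periodic exactly if a period $p$ is stored at $x'$ and $p$ is a period of $T[x..x+4\tau)$.
If it is not periodic, then $\nu_\tau(x)=x$.
If it is, we follow the period through $T[x..x'+4\tau)$.
A first break at position $e$ means that $\nu_\tau(x)=e-4\tau+1$, and no break means that $\nu_\tau(x)=\nu_\tau(x')$.

To answer a query, we scan $g+4\tau$ letters from $i$ and $j$.
If they all match, we compute $y_i$ and $y_j$.
Lemma~\ref{lem:skip} either gives the answer or reduces the query to $\LCE(y_i,y_j)$.
In the latter case, we scan up to $3g$ letters from these positions.
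If they all match, Lemma~\ref{lem:sync} reduces the query to $\LCE(a(y_i),a(y_j))$.
We find these anchors by searching $\Oh(1)$ blocks, and their suffixes are ranked.
\end{proof}

\subsection{Anchors for Small $b$}\label{sec:cand}

We work in the letter view and assume that $b\le n^{1/7}$.
Let $\tau$ be the largest power of two with $\tau\le n/(100b)$, let $t$ be the largest power of two with $t\le\tau/(8b)$, and let $H=\tau/2$.
Note that $b\le t$ and $4t\le H$.
The \emph{gram} at a position $p$ is $T[p..p+2t)$.

We use two classical linear-time, constant-space algorithms.
One lists the occurrences of a pattern~\cite{CP}, and the other lists the factors of the Lyndon factorization of a string~\cite{Duval}.
These factors start exactly at the suffixes that are smaller than all longer suffixes.
Hence the smallest gram at the positions $[u..v]$ is found in $\Oh(v-u+t)$ time: factorize $T[u..v+2t)$ and take the last factor that starts at or before $v$.

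For each $j\in\Z$, take the smallest gram at the positions $W_j=[jH..(j+2)H]$, and let $\D$ be the set of these grams.
All but $\Oh(b)$ of these intervals have only all-zero grams, so $|\D|=\Oh(b)$, and we compute $\D$ in $\Oh(n)$ time.
Let $P$ consist of the positions $p$ whose gram $G$ satisfies three conditions:
\begin{enumerate}[(i)]
\item $G\in\D$;
\item no gram at the positions $[p..p+H]$ is smaller than $G$, or no gram at the positions $[p-H..p]$ is;
\item $G$ occurs at no position in $[p-t..p)$, or at no position in $[p+1..p+t]$.
\end{enumerate}

\begin{lemma}\label{lem:cand}
The set $P$ is a $\tau$-candidate set.
\end{lemma}
\begin{proof}
It is $\tau$-local because $H+2t\le\tau$.
Let $x$ be $\tau$-aperiodic.
By Fact~\ref{fct:per}, some $x'\in[x..x+4\tau-4t]$ is $t$-aperiodic.
For $j=\floor{x'/H}$, we have $[x'..x'+4t]\subseteq W_j\subseteq[x-\tau..x+5\tau]$.
Let $G$ be the smallest gram at $W_j$.
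Each of its occurrences in $W_j$ satisfies (i) and (ii).

Suppose that none satisfies (iii).
Then the occurrences of $G$ form a chain with steps at most $t$ that begins before $W_j$ and ends after it.
So $G$ has a period $p\le t$, and consecutive occurrences overlap in at least $t\ge p$ letters.
It follows that $p$ is a period of their union, which contains $T[x'..x'+4t)$.
This contradicts the choice of $x'$.
\end{proof}

\begin{lemma}\label{lem:list}
Every interval $I=[jH..(j+1)H)$ contains $\Oh(b)$ elements of $P$, and they can be listed in $\Oh(\tau)$ time and $\Oh(b)$ space.
\end{lemma}
\begin{proof}
Cut $I$ and the two neighboring intervals of length $H$ into $\Oh(b)$ segments of $t$ positions.
Compute the smallest gram $M_e$ of each segment $e$, and rank these grams together with $\D$.
By Fact~\ref{fct:sort} with $\delta=\frac12$, this takes $\Oh(bt+\sqrt n)=\Oh(\tau)$ time.

We list the elements that satisfy the first alternative of (ii); the second is symmetric.
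If such an element lies in a segment $e$ of $I$ and has gram $G$, then $M_e\le G$, and $G\le M_{e'}$ for all later segments $e'$ of $I$.
Call a pair $(e,G)$ with $G\in\D$ \emph{feasible} if these inequalities hold.
If $(e,G)$ and $(e',G')$ are feasible and $e<e'$, then $G\le M_{e'}\le G'$.
So the feasible pairs form a chain that is monotone in both coordinates, and there are $\Oh(b)$ of them.
We find them from the ranks in $\Oh(b^2)=\Oh(\tau)$ time.

For a feasible pair, only the first and the last occurrence of $G$ in the segment $e$ can satisfy (iii).
Pattern matching finds them and tests (iii) in $\Oh(t)$ time.
To test (ii), we compare $G$ with the smallest grams of $\Oh(b)$ whole segments using ranks, and with those of two partial segments directly.
This takes $\Oh(b+t)=\Oh(t)$ time.
The total, including sorting the positions found, is $\Oh(bt)=\Oh(\tau)$.
\end{proof}

\begin{corollary}\label{cor:smallanchors}
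For $b\le n^{1/7}$ and some $\tau=\Theta(n/b)$, a $\tau$-anchor set with the properties of Lemma~\ref{lem:thin} can be computed in $\Oh(n)$ time and $\Oh(b)$ space.
\end{corollary}
\begin{proof}
We implement a pass over $P$ with $\Oh(b)$ intervals of length $\tau$.
For each interval, Lemma~\ref{lem:list} lists the $\Oh(b)$ required elements.
Their keys lie in a fragment of length $\Oh(\tau)$.
Since $\log\tau=\Theta(\log n)$, we may apply Theorem~\ref{thm:main} to this fragment, which ranks the keys in $\Oh(\tau)$ time and $\Oh(b)$ space.
So a pass takes $\Oh(n)$ time.
Lemma~\ref{lem:pass} needs two passes and $\Oh(n/\tau)=\Oh(b)$ further words.
\end{proof}

\subsection{Summary}

\begin{theorem}\label{thm:lce}
For a read-only packed text of length $n$ over an alphabet of size $\sigma=n^{\Oh(1)}$ and any $1\le b\le n$, there is a data structure of $\Oh(b)$ words that answers LCE queries in $\Oh(1+n/(b\log_\sigma n))$ time.
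It can be constructed deterministically in $\Oh(b)$ space and $\Oh(n)$ time.
If $b\ge n^\eps$ for a constant $\eps>0$, the construction takes $\Oh(n/\log_\sigma n)$ time.
\end{theorem}
\begin{proof}
If $b\ge n^\eps$, we pass to the bit view and take the anchor set of Lemma~\ref{lem:build}.
With the table of Lemma~\ref{lem:period}, we have $c(\tau)=\Oh(\tau/\alpha)$, so Lemma~\ref{lem:query} gives the claimed bounds.
For $\eps=\frac17$, this also settles the $\Oh(n)$ bound for all $b\ge n^{1/7}$.
For smaller $b$, we stay in the letter view and combine Corollary~\ref{cor:smallanchors} with Lemma~\ref{lem:query}, where now $c(\tau)=\Oh(\tau)$.
\end{proof}

\end{document}
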